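\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Cyclic Pressure Peaks in a Spark Ignition Engine: Recovery of Work and Optimal Spark Advance from Maximum Pressure and Peak Pressure Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what the maximum pressure $p_{max}$ and the peak pressure angle $\alpha_{pmax}$ reveal about the work of a spark ignition engine. We use the single-zone model with wall losses, in which the spark shifts a burn law that is random and of unknown shape. From the joint histograms of $p_{max}$ and $\alpha_{pmax}$ along a sweep of the spark advance we construct a criterion that reproduces the mean work, up to a constant, with an explicit error bound. Under three stated conditions the error is zero, and the criterion gives the exact optimal advance without a calibrated set point. We also derive the opposite trends observed in the fluctuations of the two quantities, and prove that no statistic of their time series at a single spark advance can identify the optimum. All results are analytical.
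\end{abstract}

\noindent\textit{Keywords:} cycle-to-cycle variations; combustion process; spark advance; inverse problem.

\noindent AMS Subject Classification: 80A25, 80A23, 60G35

\section{Introduction}

Successive cycles of a spark ignition (SI) engine never burn in quite the same way. The resulting pressure fluctuations have been studied for decades, both as a limit on efficiency \cite{Patterson,Heywood,Ozdor} and as a problem in nonlinear dynamics \cite{Daw}. Their simplest measures are the maximum pressure $p_{max}$ and its angle $\alpha_{pmax}$. Matekunas \cite{Matekunas} plotted one against the other and related the diagram, including its ``hook-back'' for late burns, to the phasing and rate of combustion.

The same quantities serve to control the spark advance. Hubbard \emph{et al.} \cite{Hubbard} closed the loop on cylinder pressure, and Fujii \emph{et al.} \cite{Fujii} reported best torque with the peak $12$--$14^\circ$ after the top dead center (TDC). Klimstra \cite{Klimstra} gave a similar rule for the angle of half burn. Eriksson \cite{Eriksson} studied how such set points move with the burn rate, and Pipitone \cite{Pipitone} found the peak angle to be among the best indicators in experiments. Beccari \emph{et al.} \cite{Beccari} derived the optimal phasing analytically for a given heat release law. More recently, Ravaglioli \emph{et al.} \cite{Ravaglioli} developed a physical model for estimating the pressure peak, and Vlaswinkel \emph{et al.} \cite{Vlaswinkel} optimized an engine without a prior combustion model by using the whole pressure curve. These methods of optimization need an empirical set point, a known burn law, or a full measurement of the cycle.

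Litak \emph{et al.} \cite{Litak} proposed to rely on the joint statistics of the two peak quantities. For spark advances $\Delta\alpha_z=5^\circ$, $15^\circ$ and $30^\circ$ they found that the standard deviation $\sigma(p_{max})$ grows while $\sigma(\alpha_{pmax})$ falls. They therefore minimized
\begin{equation}\label{old}
\sigma^2(p_{max},\alpha_{pmax})=\frac{\sigma^2(p_{max})}{\delta_p^2}+\frac{\sigma^2(\alpha_{pmax})}{\delta_\alpha^2},
\end{equation}
where $\delta_p$ and $\delta_\alpha$ are normalizing constants. The minimum was at $15^\circ$, while the measured torques were 21, 28 and 30~Nm. No relation between (\ref{old}) and the work, or its fluctuations, was derived.

In this paper we replace (\ref{old}) by a function of the same histograms whose relation to the work can be proved. To our knowledge it is the first criterion based on the pressure peak alone that has an optimality guarantee for burn laws of unknown shape. The paper has four sections. Section 2 sets out the model. In Sec. 3 we examine pressure-angle diagrams, time series at one spark advance, and joint histograms along a sweep. In Sec. 4 we state the criterion, prove its error bound and discuss its limits.

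\section{Single-Zone Model of the Pressure Peak}

Let $\alpha$ be the crank angle measured from TDC and $z=-\Delta\alpha_z$ the spark angle, so that advancing the spark decreases $z$. The valves are closed on $[\alpha_1,\alpha_2]$, where $-\pi<\alpha_1<0<\alpha_2<\pi$. The volume $V(\alpha)$ is smooth and even, with $V''(0)>0$ and $V'>0$ on $(0,\pi)$. We write $V_c=V(0)$, $g=V'/V$ and $\varepsilon=\gamma-1$, where $\gamma\in(1,2)$ is the ratio of specific heats.

Heat is released at the rate $q(\alpha-z)$, and we call $q$ the burn law. Heat is lost at the rate $k(\alpha)(pV/\varepsilon-U_w)$. Here $k\ge0$ is a known $C^1$ function, extended to all angles, and $U_w\ge0$ is the internal energy of the charge at wall temperature. The standard energy balance \cite{Heywood} reads
\begin{equation}\label{ode}
V\,\partial_\alpha p=\varepsilon\,[q(\alpha-z)-\rho(\alpha,p)],\qquad
\rho(\alpha,p)=\frac{\gamma V'p+k\,(Vp-\varepsilon U_w)}{\varepsilon}.
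\end{equation}
Thus $\rho$ is the heat release rate that keeps the pressure constant. We consider a sweep $z_0\le z\le z_1$ under two assumptions.

\begin{itemize}
\item[(A1)] The burn law and the initial pressure $p(\alpha_1)>0$ are random, and their joint distribution does not depend on $z$. The law $q$ is nonnegative, of class $C^1$, and vanishes outside $[0,D]$. The total heat $Q=\int q$ and $p(\alpha_1)$ are bounded. The burn window $[z_0,z_1+D]$ lies in $[\alpha_1,\alpha_2]$.
\item[(A2)] For every realization and every $z$, the pressure attains its maximum $P(z)=p_{max}$ at a single interior angle $A(z)=\alpha_{pmax}$, where $\partial_\alpha^2p<0$.
\end{itemize}

No parametric form, small noise or independence of successive cycles is assumed. For $k=0$, (A2) holds for instance when $q$ is unimodal, its mode falls at or before TDC, and burning ends while $V''>0$. Indeed, the pressure then rises until TDC and every stationary point has $\partial_\alpha^2p<0$. Note that a cycle cannot be fired twice. Measurements therefore give only the distribution of $(P(z),A(z))$ for each $z$ separately.

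Define
\[
\mu(\alpha)=\Big(\frac{V(\alpha)}{V_c}\Big)^{\varepsilon}\exp\int_0^\alpha k,\qquad M=\mu V ,
\]
so that $\mu'=(\varepsilon g+k)\mu$ and $M'=\varepsilon\mu\,\partial_p\rho$. Let $p_0(\alpha)>0$ be the motored pressure, that is, the solution with $q=0$ and the same initial value. Integrating (\ref{ode}) gives
\begin{equation}\label{sol}
M(\alpha)\,[p(\alpha)-p_0(\alpha)]=\varepsilon\int_{-\infty}^{\alpha-z}\mu(z+v)\,q(v)\,dv .
\end{equation}
By (A2) and the implicit function theorem, $A$ and $P$ are $C^1$ functions of $z$. Put $u(z)=A(z)-z$. Since $\partial_\alpha p=0$ at the peak,
\begin{equation}\label{peak}
q(u)=\rho(A,P).
\end{equation}
For the same reason $P'=\partial_zp$ at the peak, and (\ref{sol}) gives
\begin{equation}\label{env}
P'=-\frac{\varepsilon\rho(A,P)}{V(A)}+Z,\qquad
Z=\frac{\varepsilon}{M(A)}\int_{-\infty}^{u}\mu'(z+v)\,q(v)\,dv .
\end{equation}
Also by (\ref{sol}), $|Z|\le LP$, where $L$ is the maximum of $|\mu'/\mu|$ on the burn window. In particular $P$ and $P'$ are uniformly bounded.

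We now turn to the work $W=\int_{\alpha_1}^{\alpha_2}pV'\,d\alpha$, whose motored value is $W_0$. Inserting (\ref{sol}) and exchanging the integrals yields $W=W_0+\int\eta(z+v)q(v)\,dv$. Because $(1/\mu)'=-(\varepsilon g+k)/\mu$, the weight is
\[
\eta(\alpha)=\mu(\alpha)\int_\alpha^{\alpha_2}\frac{\varepsilon g}{\mu}
=1-c\,\mu(\alpha)+\mu(\alpha)\int_0^\alpha\frac k\mu,
\qquad c=\frac1{\mu(\alpha_2)}+\int_0^{\alpha_2}\frac k\mu .
\]
Choose any constant $k_0$ and set
\[
r(\alpha)=\mu(\alpha)\int_0^\alpha\frac k\mu-k_0\alpha,\qquad
C(z)=\int\mu(z+v)\,q(v)\,dv .
\]
Then
\begin{equation}\label{work}
W(z)=W_*+k_0Qz-c\,C(z)+\int r(z+v)\,q(v)\,dv ,
\end{equation}
where $W_*=W_0+Q+k_0\int vq(v)\,dv$ does not depend on $z$.

The choice $k_0=k(0)$ always gives $r=O(\alpha^2)$. Moreover, $r$ vanishes on the burn window if
\begin{equation}\label{loss}
k(\alpha)=k_0\,\frac{1-\varepsilon\alpha g(\alpha)}{1+k_0\alpha}
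\end{equation}
on an interval containing the window and TDC, since (\ref{loss}) is equivalent to $(k_0\alpha/\mu)'=k/\mu$. This family contains the adiabatic engine, as well as loss laws with any coefficient $k_0$ at TDC that is small enough to keep $k\geq0$.

\section{Cyclic Time Series and Spark Advance Sweeps}

In the first two subsections we take $k=0$. Then $\mu$ is even, $\rho=\gamma pV'/\varepsilon$, and $W=W_0+Q-cC$. Wall losses return in Sec. 3.3.

\subsection{Pressure-Angle Diagrams}

We first explain the trends that motivated (\ref{old}). Let $[-\alpha_g,\alpha_g]$ be an interval on which $g'\ge0$. For a compression ratio of 9 and a crank-to-rod ratio of $0.3$, the approximation $V\approx V_c(1+2.6\alpha^2)$ gives $\alpha_g\approx35^\circ$.

Fix a $C^2$ burn law and an initial pressure. Write $h(\alpha)=q(\alpha-z)$ and $\ell=-P'/P$. By (\ref{sol}) we have $\varepsilon\int^A\mu h\le M(A)P$. For $0\le A\le\alpha_g$, Eq. (\ref{env}) therefore gives
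\begin{equation}\label{ell}
\ell\ \ge\ g(A)+\frac{\varepsilon^2}{M(A)P}\int_{-\infty}^A[g(A)-g(\alpha)]\,\mu h\,d\alpha\ \ge\ g(A).
\end{equation}
Hence $P'<0$ if $A>0$, and also if $A=0$ and some heat is released before TDC.

For $A>0$ put $\lambda=q'(u)/q(u)$ and $\kappa=V''(A)/V'(A)$. At the peak $\partial_\alpha^2p=\gamma Pg(\lambda-\kappa)$, so $\lambda<\kappa$ by (A2). The logarithmic derivative of (\ref{peak}) is $\lambda(A'-1)=-\ell+\kappa A'$, and so
\begin{equation}\label{slope}
A'=\frac{\ell-\lambda}{\kappa-\lambda}.
\end{equation}
The diagram of $A$ against $P$ is thus horizontal at the hook $\lambda=\ell$. It turns vertical as $\lambda\to\kappa$, where the peak degenerates. These two limits match the shapes described in \cite{Litak} for $30^\circ$ and $5^\circ$.

\begin{proposition}
Suppose that $z\ge-\alpha_g$, $0<A\le\alpha_g$ and $A'\le0$ on an interval $I$. Let the cycles differ by a non-constant random ignition delay $\delta$, so that their peaks are $(P(z+\delta),A(z+\delta))$. As long as $z+\delta$ stays in $I$, advancing the spark has the following effects.
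\begin{itemize}
\item[(a)] It strictly increases $\sigma(p_{max})$.
\item[(b)] It strictly decreases $\sigma(\alpha_{pmax})$, provided that $A''<0$ on $I$.
\item[(c)] It strictly increases the mean work, provided that $q$ is unimodal with mode $m$ and $q(m+t)\ge q(m-t)$ for $t\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=-P'=\ell P$, and let $J_n=\int_{-\infty}^u\mu^{(n)}(z+v)q(v)\,dv$. Below, $g$ and $M$ are evaluated at $A$. By (\ref{env}) and (\ref{peak}),
\[
N=\gamma gP-\frac{\varepsilon J_1}{M},\qquad
\frac{\varepsilon J_1'}{M}=\frac{\varepsilon J_2}{M}+\varepsilon\gamma g^2P\,(A'-1).
\]
We differentiate the first equation and use $M'/M=\gamma g$, $\varepsilon J_1/M=(\gamma g-\ell)P$ and $g'+g^2=g\kappa$. The result is
\[
N'=\gamma gP\,\big[(\kappa-\ell)A'+\varepsilon g-\ell\big]-\frac{\varepsilon J_2}{M}.
\]
Since $A'\le0$, Eq. (\ref{slope}) gives $\kappa>\lambda\ge\ell$. By (\ref{ell}), $\ell\ge g>\varepsilon g$. Finally $J_2\ge0$, because $\mu''=\varepsilon(g'+\varepsilon g^2)\mu\ge0$ on $[z,A]$. Hence $N$ is positive and strictly decreasing.

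If $\tilde\delta$ is an independent copy of $\delta$, then
\[
2\sigma^2(p_{max})=\E\Big(\int_\delta^{\tilde\delta}N(z+t)\,dt\Big)^2 ,
\]
which strictly decreases with $z$. This proves (a). The same formula with $-A'$ in place of $N$ proves (b), as $-A'$ is then nonnegative and strictly increasing.

For (c), the inequality $\lambda\ge\ell>0$ shows that $h'(A)>0$. The mode $\alpha_m=z+m$ therefore lies after TDC. For $0<\alpha\le\alpha_m$ we have $h(\alpha)\ge h(-\alpha)$ by monotonicity. For $\alpha>\alpha_m$ we have $h(\alpha)\ge h(2\alpha_m-\alpha)\ge h(-\alpha)$. Equality cannot hold throughout, since an even unimodal function does not increase after TDC. Thus
\[
W'=-c\int_0^\pi\mu'(\alpha)\,[h(\alpha)-h(-\alpha)]\,d\alpha<0
\]
on $I$, and averaging over $\delta$ gives (c).
\end{proof}

The conditions $A'\le0$ and $A''<0$ hold on the retarded side of any non-degenerate hook. The proposition then yields all three trends measured in \cite{Litak}, for delay fluctuations of finite size. It also shows that an interior minimum of (\ref{old}) on this branch depends on $\delta_p/\delta_\alpha$ and does not maximize the work.

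There is a further difficulty with (\ref{old}). Suppose that the initial pressure is fixed and the spark is so far past TDC that the compression peak is always the highest. Then (\ref{old}) attains its absolute minimum, zero, at a useless setting.

\subsection{Time Series at a Single Spark Advance}

One might hope that a finer statistic, such as a return map or a multiscale entropy, would signal the optimum. This is not possible.

\begin{proposition}
Fix $z<0$, and suppose that $A>a$ in every cycle, where $0<a\le-z$. Let $\chi$ be a $C^1$ function with values in $[0,1]$ and support in $(-a,0)$. Define a second engine by replacing the heat release rate $h$ of each cycle by
\[
\tilde h(\alpha)=h(\alpha)-\chi(\alpha)h(\alpha)+\chi(-\alpha)h(-\alpha).
\]
At the spark angle $z$ the two engines have identical time series of $P$, $A$, $Q$ and $W$. The slope $d\E W/dz$ of the second is smaller by $2c\,\E\int\chi|\mu'|h\,d\alpha$.
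\end{proposition}

\begin{proof}
The function $\tilde h$ is nonnegative and $C^1$. It vanishes outside $[z,z+D]$, because $h(A)>0$ by (\ref{peak}) and hence $a<z+D$. The change reflects some heat about TDC. It preserves $Q$, and it preserves $C$ and $W$ since $\mu$ is even. By (\ref{sol}),
\[
M(\tilde p-p)(\alpha)=-\varepsilon\int_{-a}^{-|\alpha|}\mu\chi h\le0\qquad\text{for }|\alpha|<a,
\]
while $\tilde p=p$ elsewhere. The peak is therefore unchanged. Finally, $W'=-c\int\mu'h$ and $\mu'$ is odd, which gives the change of slope.
\end{proof}

If the first engine is at an interior optimum and $\E\int\chi h>0$, the second is not at its optimum. Any rule that judges a spark advance from the series recorded there, in particular any set point for $\alpha_{pmax}$, must misjudge one of the two. We therefore have to combine different spark advances.

\subsection{Joint Histograms}

By (\ref{peak}), each peak measures the burn rate at one point $v=u$. As the spark is advanced, this point can move through the part of the burn law that had followed the peak. The part preceding the peak is accounted for by (\ref{sol}). To combine the two, we allow any $k$ and introduce the known function
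\[
\Psi(t,a,p)=\int_0^a\mu(t+b)\,\rho(b,p)\,db .
\]
Subscripts on $\Psi$ denote partial derivatives. Since $\Psi$ is affine in $p$, the derivative $\Psi_p$ depends only on $t$ and $a$.

\begin{proposition}
For every realization and every $z\in[z_0,z_1]$,
\begin{align}
C(z)={}&\frac{V_c}{\varepsilon}\,[P(z)-p_0(0)]+\Psi\big(z-z_0,A(z_0),P(z_0)\big)\nonumber\\
&+\int_{z_0}^z\big[\Psi_a-\Psi_t+\Psi_p\,P'(y)\big]\,dy+R(z).\label{path}
\end{align}
The derivatives of $\Psi$ are taken at $(z-y,A(y),P(y))$, and
\[
R(z)=\int_{u(z_0)}^\infty\mu(z+v)\,q(v)\,dv .
\]
\end{proposition}

\begin{proof}
For fixed $z$ consider
\[
G(y)=\int_{u(y)}^\infty\mu(z+v)\,q(v)\,dv+\Psi\big(z-y,A(y),P(y)\big).
\]
By (\ref{peak}), $\mu(z+u(y))\,q(u(y))=\Psi_a$. Hence the terms with $A'$ cancel:
\[
G'=-\Psi_a(A'-1)-\Psi_t+\Psi_aA'+\Psi_pP'=\Psi_a-\Psi_t+\Psi_pP' .
\]
It remains to evaluate $G(z)$. We have $Vp_0'=-\varepsilon\rho(\alpha,p_0)$ and $M'=\varepsilon\mu\,\partial_p\rho$. For constant $p$ it follows that $\varepsilon\mu\rho(\alpha,p)=\partial_\alpha[M(p-p_0)]$. Therefore
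\[
\varepsilon\Psi(0,A,P)=M(A)[P-p_0(A)]-V_c[P-p_0(0)].
\]
Together with (\ref{sol}) this gives $G(z)=C(z)-V_c[P(z)-p_0(0)]/\varepsilon$. Integrating $G'$ from $z_0$ to $z$ proves (\ref{path}).
\end{proof}

The burn law now appears only in $R$, which involves the heat still unreleased at the peak for the earliest spark. However, $P'(y)$ compares one cycle at two spark angles and cannot be measured. Its conditional mean
\[
\nu(y,p)=\E[P'(y)\mid P(y)=p]
\]
can be measured, by an idea due to Hoderlein and Mammen \cite{Hoderlein}. Since $P'$ is bounded, every polynomial $\varphi$ satisfies
\[
\frac{d}{dy}\,\E\,\varphi(P(y))=\E\big[\varphi'(P(y))\,\nu(y,P(y))\big].
\]
Polynomials are dense in the continuous functions on the bounded range of $P$. The histograms of $P$ therefore determine $\nu(y,P(y))$ almost surely. For a smooth distribution function $F(y,p)$ with positive density, $\nu=-\partial_yF/\partial_pF$ is the slope of the quantile curve.

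Write $\psi=\Psi_p(z-y,A(y))$ and $\bar\psi=\E[\psi\mid P(y)]$. Then $\E[\bar\psi P']=\E[\bar\psi\nu]=\E[\psi\nu]$, and (\ref{env}) gives
\[
\E[\psi P']=\E[\psi\nu]-\E\Big[(\psi-\bar\psi)\frac{\varepsilon\rho(A,P)}{V(A)}\Big]+\E[(\psi-\bar\psi)Z].
\]
Only the last term cannot be read from the joint histogram at $y$. We accordingly define
\begin{align}
\widehat C(z)={}&\frac{V_c}{\varepsilon}\,\E P(z)+\E\,\Psi\big(z-z_0,A(z_0),P(z_0)\big)\nonumber\\
&+\int_{z_0}^z\E\Big[\Psi_a-\Psi_t+\psi\nu-(\psi-\bar\psi)\frac{\varepsilon\rho(A,P)}{V(A)}\Big]\,dy .\label{est}
\end{align}
All terms in (\ref{path}) are bounded, so we may average it under the integral sign. This gives
\begin{equation}\label{mean}
\E C(z)=\widehat C(z)-\frac{V_c}{\varepsilon}\,\E p_0(0)+\E R(z)+\Theta(z),
\end{equation}
where $\Theta(z)=\int_{z_0}^z\E[(\psi-\bar\psi)Z]\,dy$. Since $|Z|\le LP$,
\begin{equation}\label{thick}
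|\Theta(z)|\le e(z):=L\int_{z_0}^z\E\big[P\,|\psi-\bar\psi|\big]\,dy .
\end{equation}
The bound $e$ is itself computed from the histograms. It measures the thickness of the pressure-angle diagrams, and it vanishes when $A$ is a function of $P$ at each spark angle. As $\psi-\bar\psi$ has mean zero, we also have $|\Theta|\le\int_{z_0}^z\sigma(\psi)\sigma(Z)\,dy$. The actual error is thus of second order in the fluctuations.

\section{Discussion and Conclusions}

In place of minimizing (\ref{old}), we propose to maximize
\begin{equation}\label{new}
K(z)=k_0\,\overline Q\,z-c\,\widehat C(z),\qquad \overline Q=\E Q .
\end{equation}
Besides the joint histograms, this requires the geometry, $\gamma$, the wall loss law and the mean heat $\overline Q$. For an adiabatic engine the geometry and $\gamma$ suffice.

To state the result, let $\overline W=\E W$ and $Q_0=\int_{u(z_0)}^\infty q(v)\,dv$. Let $L_1=\max|\mu'|$ and $\operatorname{osc}r=\max r-\min r$, both taken over the burn window.

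\begin{theorem}
Under (A1) and (A2), for all $z,z'\in[z_0,z_1]$,
\begin{align}
\big|\overline W(z)&-\overline W(z')-K(z)+K(z')\big|\nonumber\\
&\le c\,[e(z)+e(z')]+c\,L_1\,\E Q_0\,|z-z'|+\overline Q\operatorname{osc}r .\label{main}
\end{align}
If $z$ maximizes $\overline W$ and $z'$ maximizes $K$, the work lost by choosing $z'$ is at most the right side of (\ref{main}). In particular, $K-\overline W$ is constant, and $K$ gives the exact optimal spark advance, when
\begin{itemize}
\item[(i)] at each spark angle, $\alpha_{pmax}$ is a function of $p_{max}$;
\item[(ii)] at the spark angle $z_0$, burning is over when the peak is reached;
\item[(iii)] the engine is adiabatic or its wall losses follow (\ref{loss}).
\end{itemize}
\end{theorem}

\begin{proof}
Averaging (\ref{work}) and inserting (\ref{mean}) gives
\[
\overline W(z)-K(z)=\text{const}-c\,\Theta(z)-c\,\E R(z)+\E\int r(z+v)\,q(v)\,dv .
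\]
Subtract the same equation at $z'$. The terms with $\Theta$ are bounded by (\ref{thick}). The mean value theorem gives $|R(z)-R(z')|\le L_1Q_0|z-z'|$. The last integral changes by at most $Q\operatorname{osc}r$. This proves (\ref{main}). The bound on the lost work follows from $K(z)\le K(z')$. Conditions (i), (ii) and (iii) make $e$, $Q_0$ and $r$ vanish, respectively.
\end{proof}

The first term of the bound comes from the data and the third from the loss law. The second can also be bounded from the data if the burn rate does not increase after the peak at $z_0$, for then $Q_0\le D\,\rho(A(z_0),P(z_0))$.

Condition (i) allows fluctuations of any size. For example, it holds for an arbitrary random delay in an adiabatic engine, provided that $A\le\alpha_g$ and some heat is released before the peak. Indeed, (\ref{ell}) then makes $P$ strictly monotone in the delay. For such ordered cycles we can also recover the fluctuations of the work, which are the usual measure of combustion stability.

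\begin{corollary}
Assume (A1), (A2), (ii) and $k=0$, and let $Q$ and the initial pressure be the same in all cycles. Suppose that the burn law is $q_\xi$, where $\xi$ is uniform on $(0,1)$ and the family $q_\xi$ is unknown. Suppose also that, for every $z$, both $P(z)$ and $A(z)$ are continuous in $\xi$ and $P(z)$ is strictly increasing in $\xi$. Then the joint histograms determine the whole distribution of $W(z)$, up to one additive constant common to all $z$. In particular, they determine $\sigma(W)$ exactly.
\end{corollary}

\begin{proof}
The maximum pressure of the law $q_\xi$ at the spark angle $y$ is the $\xi$-quantile of $P(y)$. Its peak angle is read from the pressure-angle curve at $y$. Both are thus known functions of $y$. Equation (\ref{path}), with $R=0$, gives $C(z)$ for each $\xi$ up to the constant $V_cp_0(0)/\varepsilon$. Finally, $W=W_0+Q-cC$.
\end{proof}

The family $q_\xi$ may combine changes of delay, duration and shape. The procedure is to sort each recorded series by $p_{max}$, follow one rank through the sweep, and apply (\ref{path}). The spread over the ranks then gives the fluctuation of the work itself, with none of the arbitrary weights in (\ref{old}).

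The criterion also succeeds where every set-point rule fails. Take a single burn law that satisfies (A2) and (ii), with $z_0+D\le0$, and construct its twin from Proposition 2. If $\chi$ is small in the $C^1$ norm, the pressure changes little in the $C^2$ norm, so the twin satisfies (A2) along the whole sweep. It satisfies (ii) as well, since its burning at $z_0$ also ends by TDC. The function $K$ therefore finds the optimum of both engines, although no rule based on one spark advance can do so.

The scope of these results should be kept in mind. They are theorems about the model (\ref{ode}) with exact distributions and a continuous sweep. They have not been tested on an engine, and three spark advances, as in \cite{Litak}, are too few to evaluate (\ref{est}). The sweep has to extend to early sparks, which knock may prevent at high load. Near the optimum the variation of $K$ is a small difference of larger terms, so $\gamma$ and the TDC position must be known accurately.

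The main physical assumption is (A1), by which the spark only shifts the burn law. If $q$ itself depends smoothly on the spark angle $y$, the proof of Proposition 3 adds to (\ref{path}) the term
\[
\int_{z_0}^z\int_{u(y)}^\infty\mu(z+v)\,\partial_yq(v)\,dv\,dy ,
\]
with $R$ computed from the law at $z_0$. Only changes in the burning after the peak enter this term, but our bound does not cover it. Measuring its size would be the natural first experimental test of the criterion.

\end{document}
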